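\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wtg}{\widetilde{\G}_1}
\newcommand{\qed}{\hfill\hbox{\rule{3pt}{6pt}} \medskip}
\newcommand{\proof}{\noindent{\sc Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\title{BIPARTITE DISTANCE-BALANCED GRAPHS WITH A $2$-CUT AT ANY DISTANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph is {\it distance-balanced} if, for each edge, equally many vertices are closer to
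either of its ends. In [On the connectivity of bipartite distance-balanced graphs,
{\em European J. Combin.} {\bf 33} (2012), 237--247] Miklavi\v{c} and \v{S}parl classified the
bipartite distance-balanced graphs in which the least distance $\delta$ between the vertices of a
$2$-cut is three. They asked whether $\delta \ge 4$ occurs for graphs other than cycles and, if so,
for a classification. We show that every $\delta \ge 4$ occurs, and that for each such $\delta$ the
graphs are as hard to classify up to isomorphism as arbitrary graphs. There are $2^{\Theta(n^2)}$ of
them of every large even order $n$, they contain all bipartite graphs as induced subgraphs, and their
isomorphism problem is graph isomorphism complete. This remains true if the $2$-cut is required to be
unique.

For regular graphs the threshold is one step higher. We classify the regular graphs with $\delta = 4$,
and show that those with $\delta = 5$, and those with $\delta=6$, contain all bipartite graphs as
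induced subgraphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs considered here are finite and simple. We write $d(x,y)$ for the distance between vertices
$x,y$ of a connected graph $\G$, and we let $W_{xy}$ be the set of vertices that are closer to $x$
than to $y$. The graph $\G$ is {\em distance-balanced} if $|W_{xy}| = |W_{yx}|$ for all edges $xy$.
If $\G$ is also bipartite and has order $n\ge 2$, then all these sets have size $n/2$. A {\em $2$-cut}
is a pair of vertices whose removal disconnects $\G$. The {\em transmission} of $x$ is
$T(x) = \sum_y d(x,y)$. As $T(y) - T(x) = |W_{xy}| - |W_{yx}|$ for every edge $xy$, a connected graph
is distance-balanced precisely when $T$ is constant. This characterization is from \cite{BCPSSS}.

For the general theory of these graphs we refer to \cite{BCPSSS, CL, FH, Ha, JKR}. Handa \cite{Ha}
proved that they are $2$-connected if they have at least two edges, and asked whether the bipartite
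ones, cycles excepted, are $3$-connected. Miklavi\v{c} and \v{S}parl \cite{MS} showed that they need
not be. Let $\B_\delta$ be the class of bipartite distance-balanced graphs, other than cycles, which
have a $2$-cut and in which the least distance between the two vertices of a $2$-cut is $\delta$. The
main theorem of \cite{MS} is that $\B_3$ consists of a two-parameter family of regular graphs. The
following were left open there.

\begin{question}[{\cite[Question 6.1]{MS}}]
\label{que}
Is $\B_\delta$ nonempty for some $\delta \ge 4$?
\end{question}

\begin{problem}[{\cite[Problem 6.2]{MS}}]
\label{prob}
Classify the members of all the classes $\B_\delta$.
\end{problem}

An extension of the results of \cite{MS} to $\ell$-distance-balanced graphs was later proposed in
\cite[Problem 5.2]{MS2}, but we know of no earlier progress on Question~\ref{que} or
Problem~\ref{prob}.

We show that $\B_\delta$ is nonempty for every $\delta \ge 4$, and that $\delta = 3$ is the only value
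for which a list like that of \cite{MS} exists. For each $\delta \ge 4$, the members of $\B_\delta$
with exactly one $2$-cut number $2^{\Theta(n^2)}$ in every large even order $n$, and every bipartite
graph can be encoded faithfully in one of them (see Theorem~\ref{thm:main}). In this sense
Problem~\ref{prob} has a negative solution: classifying $\B_\delta$ up to isomorphism includes
classifying all bipartite graphs. Under the assumption of regularity the classification does extend to
$\delta = 4$ (Theorem~\ref{thm:reg4}), and it breaks down at $\delta = 5$ (Theorem~\ref{thm:reg56}).
Finally, we show that the layered structure on which the proof for $\delta=3$ rests can fail for larger
$\delta$ (Theorem~\ref{thm:hor}).

The results that we use from \cite{Ha, MS} are collected below. The numbering of statements in
\cite{MS} is that of the arXiv version, and the graphs $W(m,\ell)$ are recalled in
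Construction~\ref{con:W}.

\begin{proposition}[\cite{Ha, MS}]
\label{known}
Let $\G \in \B_\delta$ and let $\{a,b\}$ be a $2$-cut with $d(a,b) = \delta$.
\begin{itemize}
\item[(i)] $\G$ is $2$-connected and $\G - \{a,b\}$ has exactly two components.
\item[(ii)] The components can be named $\G_1$ (the {\em bad} one) and $\G_2$ (the {\em good} one) so
that $V(\G_2) \cup \{a,b\}$ is the set of all vertices lying on shortest $a$-$b$ paths.
\item[(iii)] $\delta \ge 3$, and $\B_3$ consists of the graphs $W(m,\ell)$ with $m \ge 2$ and
$\ell \ge 3$ odd.
\end{itemize}
\end{proposition}

\section{Inflations}
\label{sec:infl}

In this section we introduce a way of enlarging a bipartite graph that keeps its distances under
control. It reduces each of our constructions to a small table of numbers.

Let $S$ be a connected bipartite graph with at least one edge. An {\em inflation} of $S$ is a graph
$\G$ whose vertex set is partitioned into nonempty {\em cells} $V_u$ $(u \in V(S))$, of sizes $w_u$,
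such that every edge of $\G$ joins cells $V_u$, $V_v$ with $uv \in E(S)$, and the following holds.
\begin{itemize}
\item[(P)] If $u,u'$ are neighbours of $v$ in $S$, $x \in V_u$ and $x' \in V_{u'}$, then at least
$\min\{3,w_v\}$ vertices of $V_v$ are adjacent to both $x$ and $x'$. Here $u = u'$ and $x = x'$ are
allowed.
\end{itemize}
For $uv \in E(S)$, the bipartite graph induced on $V_u \cup V_v$ is the {\em link} $V_uV_v$. For
$x \in V_u$ let $g(x)$ be the number of non-neighbours of $x$ in $\bigcup_{v \sim u} V_v$. We also put
$D_u = \sum_v d_S(u,v)\,w_v$.

\begin{lemma}
\label{lem:dist}
Let $\G$ be an inflation of $S$. Then $\G$ is connected and bipartite, and the following hold.
\begin{itemize}
\item[(i)] Let $x \in V_u$ and $y \in V_v$ be distinct. Then $d(x,y) = d_S(u,v)$, except that
$d(x,y) = 2$ if $u = v$, and $d(x,y) = 3$ if $u \sim v$ and $x \not\sim y$. Consequently
$$
  T(x) = D_u + 2\big(w_u + g(x)\big) - 2 .
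$$
\item[(ii)] If $S$ is $2$-connected, then the $2$-cuts of $\G$ are the sets $V_u \cup V_v$ such that
$\{u,v\}$ is a $2$-cut of $S$ and $w_u = w_v = 1$.
\end{itemize}
\end{lemma}
\proof
Every walk in $\G$ projects to a walk in $S$. Conversely, by (P), every $u$-$v$ walk of length at least
$2$ in $S$ lifts to an $x$-$y$ walk, for any $x \in V_u$ and $y \in V_v$. This proves the first
assertion and (i).

For (ii), let $Z$ be a pair of vertices of $\G$ and let $Z' = \{u \mid V_u \subseteq Z\}$. If
$v \notin Z'$, then one of the common neighbours provided by (P) lies outside $Z$. Hence walks of length
at least $2$ in $S - Z'$ lift to $\G - Z$ as before. Since $S$ has at least four vertices, $\G - Z$ is
connected if and only if $S - Z'$ is. \qed

When $S$ is the cycle $C_{2N}$ we take $V(S) = \Z_{2N}$ and write $\|i\|$ for the distance from $0$ to
$i$. The second difference of $i \mapsto \|i\|$ is $2$ at $0$, $-2$ at $N$, and $0$ elsewhere.
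Therefore
\begin{equation}
\label{eq:D}
  D_{i-1} - 2D_i + D_{i+1} = 2w_i - 2w_{i+N}.
\end{equation}
A function on $\Z_{2N}$ is constant if and only if its second difference vanishes, so
Lemma~\ref{lem:dist} gives the following criterion.

\begin{corollary}
\label{cor:cycle}
Let $\G$ be an inflation of $C_{2N}$ in which $g$ takes a constant value $g_i$ on each cell $V_i$, and
let $f_i = w_i + g_i$. Then $\G$ is distance-balanced if and only if
\begin{equation}
\label{eq:bal}
  f_{i-1} - 2f_i + f_{i+1} = w_{i+N} - w_i \qquad (i \in \Z_{2N}).
\end{equation}
\end{corollary}

The next lemma produces inflations with prescribed values of $g$. One may think of $\rho_{uv}$ as the
density of non-edges in the link $V_uV_v$.

\begin{lemma}
\label{lem:real}
For every $\eta \in (0,1/2)$ there is an integer $\omega$ with the following property. Let $S$ be as
above, and let positive integers $w_u$ $(u \in V(S))$ and real numbers $\rho_{uv}$ $(uv \in E(S))$
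satisfy:
\begin{itemize}
\item[(a)] for each edge $uv$, either $\rho_{uv} = 0$, or $\eta \le \rho_{uv} \le 1 - \eta$ and
$w_u,w_v \ge \omega$;
\item[(b)] $g_u = \sum_{v \sim u} \rho_{uv} w_v$ is an integer for each $u$.
\end{itemize}
Then $S$ has an inflation with cell sizes $w_u$ in which $g(x) = g_u$ for all $x \in V_u$, and in which
the link $V_uV_v$ is complete whenever $\rho_{uv} = 0$. For fixed $\eta$ it can be found in time
polynomial in its order.

Moreover, for one edge $uv$ with $\rho_{uv} > 0$ and sets $U \subseteq V_u$, $U' \subseteq V_v$ with
$|U| \le \eta w_u/12$ and $|U'| \le \eta w_v/12$, the adjacencies between $U$ and $U'$ may be prescribed
arbitrarily.
\end{lemma}
\proof
Fix a projective plane of order $q$, with $r = q^2+q+1$ points, such that $(q+1)/r \le \eta/24$. Put
$\omega = 6r$. Label the vertices of $V_u$ with points if $u$ is in the first colour class of $S$, and
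with lines otherwise. In each cell we distribute the labels as evenly as possible, separately inside
and outside $U \cup U'$. In a cell of size $w \ge \omega$, each label is then used at most $2w/r$
times, and at least three times outside $U \cup U'$.

Let $uv$ be any edge with $\rho_{uv} > 0$. Call a pair $(x,y) \in V_u \times V_v$ {\em fixed} if its
adjacency is prescribed or if the labels of $x$ and $y$ are incident. The {\em target} of a fixed pair
is $0$ if it is a prescribed non-edge, and $1$ otherwise. Each $x$ lies in at most $\eta w_v/6$ fixed
pairs, and each $y$ in at most $\eta w_u/6$.

Give all pairs of $V_u \times V_v$ the weight $1 - \rho_{uv}$. We now move the fixed pairs to their
targets without changing the total weight at any vertex. For a fixed pair $(x,y)$ there are
$h \ge (1-\eta/2) w_u w_v \ge w_uw_v/2$ pairs $(x',y')$ such that none of $(x,y')$, $(x',y)$, $(x',y')$
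is fixed. Let $\lambda \in [-1,1]$ be the change required at $(x,y)$. For each such $(x',y')$, add
$\lambda/h$ to $(x,y)$ and $(x',y')$, and subtract $\lambda/h$ from $(x,y')$ and $(x',y)$. Do this for
all fixed pairs. A pair that is not fixed plays each of its three possible roles at most
$\eta w_uw_v/6$ times, so its weight changes by at most $\eta$. Hence all weights remain in $[0,1]$.

If $\rho_{uv} = 0$, give all pairs of $V_u \times V_v$ the weight $1$. The total weight at $x \in V_u$
is now the integer $\sum_{v \sim u} w_v - g_u$. The incidence matrix of a bipartite graph is totally
unimodular (see \cite{Sch}). Thus there is a $0$-$1$ weighting with the same totals in which the fixed
pairs have their targets and the pairs with $\rho_{uv} = 0$ have weight $1$. One can be found by a
maximum flow computation. Let the edges of $\G$ be its pairs of weight $1$.

It remains to check (P). If $w_v < \omega$, then all links at $V_v$ are complete. Otherwise choose a
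label incident with the labels of both $x$ and $x'$. At least three vertices of $V_v$ outside
$U \cup U'$ carry this label, and they are adjacent to $x$ and $x'$. \qed

\section{The main result}
\label{sec:main}

Throughout this section $\delta \ge 4$ is fixed, and $\U_\delta$ is the class of those members of
$\B_\delta$ that have exactly one $2$-cut. We start from an inflation of a long cycle with cells of
equal size. We shrink two cells at distance $\delta$ to single vertices, and restore the balance by
changing the cells near them and near their antipodes. The next lemma describes the change.

\begin{lemma}
\label{lem:seed}
There are an integer $M \ge 8$ and integer sequences $h_i,\alpha_i,\beta_i$ $(i \in \Z)$ such that,
with $\gamma_i = h_{i-1} + h_{i+1}$ and $c_i = M + h_i - \gamma_i$, the following hold.
\begin{itemize}
\item[(i)] $h_0 = h_\delta = M$, and $h_i < M$ for all other $i$.
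\item[(ii)] $h_i = 0$ unless $-5 \le i \le \delta+5$, and $\alpha_i = 0$ unless
$-6 \le i \le \delta+5$.
\item[(iii)] $c_i > 0$, $\ \alpha_{i-1} + \alpha_i = c_i\gamma_i$ and
$\beta_{i-1} + \beta_i = \gamma_i$ for all $i$.
\item[(iv)] For each $i$, either $\alpha_i = \beta_i = 0$ or $0 < \alpha_i < c_ic_{i+1}$.
\end{itemize}
\end{lemma}
\proof
For $\delta = 4$ take $M = 8$ and the values
$$
\begin{array}{c|rrrrrr}
 i        & -3 & -2 & -1 & 0  & 1 & 2 \\ \hline
 h_i      & 0  & 1  & 7  & 8  & 0 & -4 \\
 \gamma_i & 1  & 7  & 9  & 7  & 4 & 0 \\
 c_i      & 7  & 2  & 6  & 9  & 4 & 4 \\
 \alpha_i & 7  & 7  & 47 & 16 & 0 & 0 \\
 \beta_i  & 1  & 6  & 3  & 4  & 0 & 0
\end{array}
$$
For $\delta \ge 5$ take $M = 13$ and the values
$$
\begin{array}{c|rrrrrrrrr|c}
 i        & -6 & -5 & -4 & -3 & -2 & -1 & 0  & 1  & 2  & 3 \le i \le \delta-3 \\ \hline
 h_i      & 0  & 8  & 12 & 8  & -7 & -5 & 13 & 8  & 2  & 2 \\
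 \gamma_i & 8  & 12 & 16 & 5  & 3  & 6  & 3  & 15 & 10 & 4 \\
 c_i      & 5  & 9  & 9  & 16 & 3  & 2  & 23 & 6  & 5  & 11 \\
 \alpha_i & 40 & 68 & 76 & 4  & 5  & 7  & 62 & 28 & 22 & 22 \\
 \beta_i  & 8  & 4  & 12 & -7 & 10 & -4 & 7  & 8  & 2  & 2
\end{array}
$$
In both cases $h_i,\alpha_i,\beta_i$ are zero to the left of the table. To the right they are defined by
$h_{\delta-i} = h_i$, $\alpha_{\delta-1-i} = \alpha_i$ and $\beta_{\delta-1-i} = \beta_i$. The
conditions are invariant under this symmetry and can be read off column by column. For $\delta = 5$ the
last column is absent, and then $c_3 = c_2$ and $\alpha_2 = 22 < 25 = c_2c_3$. \qed

\begin{construction}
\label{con:main}
{\em Let $N \in \{\delta+15,\delta+16\}$, let $t$ and $s$ be positive integers with $s \le 2t$, and put
$L = tM+1$. Each element of $\Z_{2N}$ is uniquely of the form $i$ or $i+N$ with
$i \in I = \{-6,\ldots,N-7\}$. Let $\sigma_i = s$ for $i \in \{\delta+7,\delta+8\}$, and let
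$\sigma_i = 0$ for the other $i \in I$. Define
$$
  w_i = L - th_i - \sigma_i, \qquad w_{i+N} = tc_i + 1 - \sigma_i \qquad (i \in I).
$$
For each $i$ with $\alpha_i > 0$, give the edge $\{i+N,i+N+1\}$ of $C_{2N}$ the value
$$
  \rho = \frac{t^2\alpha_i + t\beta_i}{(tc_i+1)(tc_{i+1}+1)},
$$
and give all other edges the value $0$. As $t \to \infty$, the displayed value tends to
$\alpha_i/(c_ic_{i+1}) \in (0,1)$. By Lemma~\ref{lem:seed}, the numbers in Lemma~\ref{lem:real}(b) are
$$
  g_i = 0, \qquad g_{i+N} = \frac{t^2c_i\gamma_i + t\gamma_i}{tc_i+1} = t\gamma_i \qquad (i \in I).
$$
Hence there is $t_0 \ge 1$, depending only on $\delta$, such that for $t \ge t_0$
Lemma~\ref{lem:real} yields an inflation $\G_0$ of $C_{2N}$. We fix one for each triple $(N,t,s)$.

The cells $V_{\delta+7}$, $V_{\delta+8}$, $V_{N+\delta+7}$, $V_{N+\delta+8}$ have size $L-s$, and all
links at them are complete in $\G_0$. Let $R$ be any $s$-regular bipartite graph with two ordered sides
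of size $L-s$. The graph $\G(N,t,R)$ is obtained from $\G_0$ by deleting the edges of a copy of $R$ from
each of the links $V_{\delta+7}V_{\delta+8}$ and $V_{N+\delta+7}V_{N+\delta+8}$.}
\end{construction}

\begin{proposition}
\label{prop:main}
The graph $\G(N,t,R)$ belongs to $\U_\delta$. Its order $n$ satisfies
\begin{equation}
\label{eq:order}
  n/2 = tK + N - 2s, \qquad \text{where } K = \sum_{i \in I}(M - h_i) \ge N-2 .
\end{equation}
\end{proposition}
\proof
The deletion can affect (P) only when $V_v$ is one of the four cells above. In that case $x$ and $x'$
still have at least $L - 3s \ge 3$ common neighbours in $V_v$. So the graph is an inflation of
$C_{2N}$. The deletion increases $g_i$ and $g_{i+N}$ by $\sigma_i$, and therefore
$$
  f_i = L - th_i, \qquad f_{i+N} = L + th_i \qquad (i \in I).
$$
These formulas also hold for $i = -7$ and $i = N-6$, because $h$ vanishes at $-7$, $-6$, $N-7$ and
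$N-6$. For $i \in I$ we thus get
$$
  f_{i-1} - 2f_i + f_{i+1} = t(2h_i - \gamma_i) = w_{i+N} - w_i,
$$
and both sides change sign when $i$ is replaced by $i+N$. By Corollary~\ref{cor:cycle} the graph is
distance-balanced. Its only cells of size one are $V_0$ and $V_\delta$. By Lemma~\ref{lem:dist} they
form the only $2$-cut and are at distance $\delta$. Summing
$w_i + w_{i+N} = 2L - t\gamma_i - 2\sigma_i$ over $I$ gives \eqref{eq:order}. \qed

\begin{theorem}
\label{thm:main}
For every $\delta \ge 4$ the following hold.
\begin{itemize}
\item[(i)] There is $\kappa > 0$ such that, for every sufficiently large even $n$, the class
$\U_\delta$ contains at least $2^{\kappa n^2}$ pairwise non-isomorphic graphs of order $n$.
\item[(ii)] To every bipartite graph $X$, connected or not, one can assign in polynomial time a graph
$\G_X \in \U_\delta$ of order $O(|V(X)|)$ such that $X$ is an induced subgraph of $\G_X$, and
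$\G_X \cong \G_Y$ if and only if $X \cong Y$.
\end{itemize}
\end{theorem}
\proof
For an $s \times s$ matrix $A$ with entries in $\{0,1\}$ let
$$
  \widehat{A} = \begin{pmatrix} A & J-A \\ J-A & A \end{pmatrix},
$$
where $J$ is the all-ones matrix. All row and column sums of $\widehat A$ equal $s$. Let $R(A)$ be the
disjoint union of the bipartite graph with biadjacency matrix $\widehat A$ and a fixed $s$-regular
bipartite graph with sides of size $L-3s$. A circulant one will do, since $L > 4s$.

\smallskip \noindent
(i) Choose $N \equiv n/2 \pmod 2$. For even $t$ the number $s(t) = (tK+N-n/2)/2$ is an integer, and
$s(t) - t$ grows by $K-2$ when $t$ grows by $2$. Take the least even $t \ge 0$ with $s(t) \ge t$, and
put $s = s(t)$. For large $n$ we have $t \le s < t+K$ and $t = \Theta(n)$, so $t \ge t_0$ and
$s \le 2t$. The $2^{s^2}$ graphs $\G(N,t,R(A))$ are then distinct graphs on a common set of $n$
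vertices. They fall into at least $2^{s^2}/n!$ isomorphism classes, and (i) follows.

\smallskip \noindent
(ii) Let $\nu = |V(X)|$, $N = \delta+16$ and $t = s = t_0 + 3\nu$. Let $X^+$ be $X$ with $s-\nu$
isolated vertices added, let $A_X$ be the adjacency matrix of $X^+$, and put $\G_X = \G(N,t,R(A_X))$.
The biadjacency matrix of the link $V_{\delta+7}V_{\delta+8}$ has $A_X$ as a submatrix, so $X$ is an
induced subgraph of $\G_X$. Permuting the vertices within the four cells from which edges were deleted
is an automorphism of $\G_0$. Hence $X \cong Y$ implies $\G_X \cong \G_Y$.

Conversely, let $\psi \colon \G_X \to \G_Y$ be an isomorphism. By \eqref{eq:order}, $X$ and $Y$ have the
same order. The map $\psi$ preserves the unique $2$-cut $V_0 \cup V_\delta$. A vertex of $V_i$ is at
distances $\|i\|$ and $\|i-\delta\|$ from the two vertices of this cut, and these numbers determine $i$
because $0 < \delta < N$. So either $\psi(V_i) = V_i$ for all $i$, or $\psi(V_i) = V_{\delta-i}$ for all
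$i$. The latter is impossible, as it would map the link $V_{\delta+7}V_{\delta+8}$ to the complete link
$V_{-7}V_{-8} = V_{N+\delta+9}V_{N+\delta+8}$. Thus $R(A_X) \cong R(A_Y)$ with sides preserved.
Cancelling the common components, we find that $\widehat{A}_X$ and $\widehat{A}_Y$ agree up to
permutations of rows and columns.

We claim that this equivalence class of $\widehat{A}_X$ determines $X$. The matrix $A_X$ has at most
$\nu$ nonzero rows, more than $2\nu$ zero rows, and no all-ones row. Hence the rows of $\widehat A_X$
that occur more than $2\nu$ times are exactly those arising from zero rows of $A_X$, and likewise for
columns. Choose such a row and such a column that meet in an entry $0$. They meet in one of the two
diagonal blocks. This block is formed by the rows having $0$ in the chosen column and the columns having
$0$ in the chosen row. So $A_X$ is determined up to permutations of rows and columns. As $X^+$ is
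bipartite, the graph with biadjacency matrix $A_X$ is the disjoint union of two copies of $X^+$. This
determines $X^+$, and hence $X$. Therefore $X \cong Y$. \qed

Part (i) covers all large orders that can occur, and its exponent is best possible up to the constant
$\kappa$. Isomorphism of arbitrary graphs reduces to isomorphism of bipartite graphs by subdividing
edges, so part (ii) has the following consequence.

\begin{corollary}
\label{cor:GI}
The class $\B_\delta$ is nonempty if and only if $\delta \ge 3$. For each $\delta \ge 4$, the
isomorphism problem for $\B_\delta$, and even for $\U_\delta$, is graph isomorphism complete.
\end{corollary}

\section{Regular graphs}
\label{sec:reg}

All members of $\B_3$ are regular. In this section we determine how far their classification extends
if regularity is taken as a hypothesis.

\begin{construction}
\label{con:W}
{\em Let $p,r \ge 1$ and $\ell \ge 3$. The graph $W(p,r,\ell)$ is the inflation of $C_{4\ell}$ in which
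all links are complete and the cell sizes are $1,\,p,\,p+r-1,\,r$, repeated $\ell$ times. It is regular
of valency $p+r$. The graph $W(m,\ell)$ of \cite{MS} is $W(1,m,\ell)$.}
\end{construction}

The proof of the next lemma is the argument of \cite[Lemma 2.2]{MS}.

\begin{lemma}
\label{lem:small}
Let $\G$ be a bipartite distance-balanced graph of order $n$ and let $a,z \in V(\G)$. Let
$P \subseteq V(\G) \setminus \{a,z\}$ be a set with $|P| < n/2$ whose vertices have no neighbours outside
$P \cup \{a,z\}$. Then every vertex of $P$ lies on a shortest $a$-$z$ path.
\end{lemma}
\proof
Otherwise some $x \in P$ on no such path is adjacent to a vertex $y$ on such a path. Since $\G$ is
bipartite, $y$ is closer than $x$ to both $a$ and $z$, and hence to every vertex outside $P$. Thus
$W_{xy} \subseteq P$, contradicting $|W_{xy}| = n/2$. \qed

\begin{theorem}
\label{thm:reg4}
The regular members of $\B_4$ are exactly the graphs $W(p,r,\ell)$ with $p,r \ge 2$ and $\ell \ge 3$
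odd.
\end{theorem}
\proof
In $W(p,r,\ell)$ we have $f_i = w_i$ and $w_{i-1} + w_{i+1} = p+r$. If $\ell$ is odd, then
$w_{i+2\ell} = w_{i+2} = p+r-w_i$, so \eqref{eq:bal} holds. For $p,r \ge 2$ the graph lies in $\B_4$ by
Lemma~\ref{lem:dist}.

Conversely, let $\G \in \B_4$ have order $n$ and be regular of valency $k$, so that $k \ge 3$. Let
$a,b,\G_1,\G_2$ be as in Proposition~\ref{known}. For $0 \le i \le 4$ let $V_i$ be the set of vertices
of $V(\G_2) \cup \{a,b\}$ at distance $i$ from $a$, and put $p = |V_1|$, $r = |V_3|$. Both $a$ and $b$
have neighbours in $\G_1$, so $p,r \le k-1$. Counting the edges at $V_2$ gives
$(p+r)(k-1) = k|V_2|$. Hence $p+r = k$, $|V_2| = k-1$, and every vertex of $V_2$ is adjacent to all of
$V_1 \cup V_3$.

\medskip \noindent
{\bf Claim 1:} exactly one vertex $z$ of $\G_1$ satisfies $d(z,a) = d(z,b)$.

\noindent
Let $\varphi(y) = d(y,a) - d(y,b)$, which is always even. Let $P$, $Z$ and $Q$ be the sets of vertices
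of $\G_1$ on which $\varphi$ is negative, zero and positive, respectively. Pick $x_i \in V_i$ for
$i = 1,2,3$. For $y \in V(\G_1)$ we have $d(y,x_i) = \min\{d(y,a)+i,\ d(y,b)+4-i\}$. It follows that
$$
  W_{x_1x_2} = \{a,x_1\} \cup (V_2 \setminus \{x_2\}) \cup P \cup Z .
$$
Thus $n/2 = k+|P|+|Z|$, and by symmetry $n/2 = k+|Q|+|Z|$. Since $n = 2k+1+|P|+|Q|+|Z|$, we get
$|Z| = 1$. This proves Claim 1.

\medskip
Along an edge $\varphi$ changes by at most $2$, while $\varphi(a) = -4$ and $\varphi(b) = 4$. Therefore
the neighbours of $P$ outside $P$ lie in $\{a,z\}$, those of $Q$ outside $Q$ lie in $\{b,z\}$, and
$e = d(a,z) = d(b,z) \ge 2$. A shortest $a$-$z$ path avoids $b$, so its interior lies in $P$. Similarly,
the interior of a shortest $b$-$z$ path lies in $Q$. By Lemma~\ref{lem:small} these paths cover $P$ and
$Q$. Put $N = e+2$ and, with indices in $\Z_{2N}$, define $V_{N+2} = \{z\}$ and
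$$
  V_{-j} = \{y \in P \mid d(a,y) = j\}, \qquad V_{4+j} = \{y \in Q \mid d(b,y) = j\}
  \qquad (1 \le j < e).
$$
The sets $V_i$ partition $V(\G)$, every edge joins consecutive sets, and every vertex of $V_i$ has
neighbours in both $V_{i-1}$ and $V_{i+1}$.

We do not yet know that $\G$ is an inflation, but we define $w_i$, $D_i$ and $g(x)$ as before. For
$x \in V_i$ let
$$
  f(x) = 1 + \frac12 \sum_j \sum_{y \in V_j} \big(d(x,y) - \|i-j\|\big).
$$
The summands are nonnegative even integers, so $f(x) \ge w_i + g(x)$. As $T(x) = D_i + 2f(x) - 2$ is
constant, $f$ takes a constant value $f_i$ on $V_i$, and \eqref{eq:D} shows that \eqref{eq:bal} holds.
Adding the equations \eqref{eq:bal} for $i$ and $i+N$, we see that $f_i + f_{i+N}$ is constant.

If $w_i = 1$, then every vertex of $V_j$ reaches $V_i$ in $\|i-j\|$ steps, so $f_i = 1$. Likewise, every
vertex of $V_j$ with $j \ne 2$ reaches every vertex of $V_2$ in $\|j-2\|$ steps, so $f_2 = k-1$. Since
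$w_{N+2} = 1$, we obtain
$$
  f_i + f_{i+N} = k \qquad (i \in \Z_{2N}).
$$

\noindent
{\bf Claim 2:} if $w_i = 1$, then $g$ vanishes on $V_{i-1} \cup V_{i+1}$, $w_{i+2} = k-1$, and
$w_{i+N+2} = 1$.

\noindent
We have $f_i = 1$ and $w_{i-1} + w_{i+1} = k$, so \eqref{eq:bal} gives
$$
  k-1 = f_{i+N} \ge w_{i+N} = f_{i-1} + f_{i+1} - 1 \ge w_{i-1} + w_{i+1} - 1 = k-1 .
$$
Hence $f_{i \pm 1} = w_{i \pm 1}$, and $g$ vanishes on $V_{i \pm 1}$. The vertices of $V_{i+1}$ have
valency $k$, so $w_{i+2} = k-1$. Then $f_{i+2} \ge k-1$, whence $w_{i+N+2} \le f_{i+N+2} \le 1$. This
proves Claim 2.

\medskip
Applying Claim 2 twice shows that $w_i = 1$ implies $w_{i+4} = 1$. Thus $w_{4j} = 1$ and
$w_{4j+2} = k-1 \ge 2$ for all integers $j$. This forces $N = 2\ell$ for an integer $\ell$, and
$w_{N+2} = 1$ forces $\ell$ to be odd. Also $\ell \ge 3$, since $N \ge 4$. By Claim 2 any two
consecutive sets are completely joined, so $w_{i-1} + w_{i+1} = k$ for all $i$. Therefore
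$\G \cong W(p,r,\ell)$. Finally $p,r \ge 2$, as otherwise $\G$ has a $2$-cut at distance $3$. \qed

Together with Proposition~\ref{known}(iii), this shows that the regular bipartite distance-balanced
graphs with a $2$-cut at distance at most $4$ are the even cycles and the graphs $W(p,r,\ell)$ with
$\ell$ odd. The bound $4$ cannot be raised.

\begin{theorem}
\label{thm:reg56}
Let $\delta \in \{5,6\}$. Every bipartite graph is an induced subgraph of a regular member of
$\B_\delta$. Moreover, for some $\kappa > 0$ and infinitely many $n$, the class $\B_\delta$ contains at
least $2^{\kappa n^2}$ pairwise non-isomorphic regular graphs of order $n$.
\end{theorem}
\proof
Consider a $k$-regular inflation of $C_{18}$ whose cell sizes have period $6$ and satisfy
$w_0+w_2+w_4 = w_1+w_3+w_5$. Here $f_i = w_{i-1}+w_i+w_{i+1}-k$, and so
$$
  f_{i-1} - 2f_i + f_{i+1} = w_{i-2} - w_{i-1} - w_{i+1} + w_{i+2} = w_{i+3} - w_i = w_{i+9} - w_i .
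$$
Every such graph is thus distance-balanced. For large $t$, apply Lemma~\ref{lem:real} to the following
data, extended with period $6$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 \delta & (w_0,\ldots,w_5) & (\rho_{01},\rho_{12},\rho_{23},\rho_{34},\rho_{45},\rho_{56}) & k \\ \hline
 5 & (1,\,t,\,2t,\,2t,\,t,\,1) & \big(0,\,\frac12,\,\frac{3t-2}{4t},\,\frac12,\,0,\,0\big) & t+1 \\
 6 & (1,\,t,\,2t-1,\,2t-1,\,2t-1,\,t) & \big(0,\,0,\,\frac{t-1}{2t-1},\,\frac{t-1}{2t-1},\,0,\,0\big) & 2t
\end{array}
$$
In both cases $g_i = w_{i-1}+w_{i+1}-k$, so the inflation is $k$-regular. By Lemma~\ref{lem:dist} it
lies in $\B_\delta$, and its order $n$ is at most $24t$. With $\eta = 1/5$ we may prescribe any
bipartite graph with sides of size $\lfloor t/60 \rfloor$ inside the link $V_2V_3$. This proves the
first assertion, and gives at least $2^{\lfloor t/60 \rfloor^2}/n!$ isomorphism classes. \qed

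\section{Further structural properties}
\label{sec:hor}

In the notation of Proposition~\ref{known}, let $\wtg$ be the subgraph induced on
$V(\G_1) \cup \{a,b\}$. A key step in the classification of $\B_3$ is that every vertex of $\wtg$ lies
on a shortest $a$-$b$ path of $\wtg$ (Claim 2 in the proof of \cite[Theorem 3.7]{MS}). The graphs
constructed so far share this property, so one might hope that every member of $\B_\delta$ is at least
layered around a cycle in this way. This is not the case. Following \cite[Section 4]{MS}, call an edge
of $\wtg$ {\em horizontal} if one of its ends is closer than the other, in $\wtg$, to both $a$ and $b$.
The other end then lies on no shortest $a$-$b$ path of $\wtg$.

\begin{theorem}
\label{thm:hor}
Infinitely many members of $\U_5$ have horizontal edges.
\end{theorem}
\proof
Let $S$ consist of three internally disjoint paths $us_1\cdots s_6\bar u$, $\ up_1\cdots p_6\bar u$ and
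$up'_1\cdots p'_6\bar u$, a vertex $y$ adjacent to $p_1$ and $p_1'$, and a vertex $\bar y$ adjacent to
$p_6$ and $p_6'$. This graph is bipartite and $2$-connected. It has an automorphism $v \mapsto \bar v$
reversing the three paths, and another one interchanging each $p_i$ with $p'_i$. All our data are
invariant under these two automorphisms. The cell sizes are given in the first row of the table
$$
\begin{array}{c|cccccccc}
 v        & s_1 & s_2   & s_3   & p_1  & p_2   & p_3   & u     & y \\ \hline
 w_v      & 1   & 4t    & 8t-1  & 19t  & 2t    & 2t    & 5t    & t \\
 g_v      & 0   & 0     & 0     & 5t+1 & 10t+2 & 2t+3  & 30t+1 & 6t+1 \\
 \Theta_v & 36t & 32t+1 & 28t+2 & 12t  & 24t-1 & 32t-2 & t     & 29t
\end{array}
$$
We put $\rho = 0$ on the path $us_1\cdots s_6\bar u$, and define $\rho$ on the other edges by
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 vv' & up_1 & yp_1 & p_1p_2 & p_2p_3 & p_3p_4 \\ \hline
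 \rho_{vv'}\,w_vw_{v'} & 75t^2+\frac52t & 3t^2+\frac12t & 17t^2+16t & 3t^2-12t & t^2+18t
\end{array}
$$
These values of $\rho$ tend to $15/19$, $3/19$, $17/38$, $3/4$ and $1/4$, and they give the numbers
$g_v$ listed above. For large $t$, Lemma~\ref{lem:real} yields an inflation $\G$ of $S$, of order $n$
say.

For $v,v' \in \{u,y\} \cup \{s_i,p_i,p_i' \mid 1 \le i \le 3\}$ write
$d_S(v,v') + d_S(v,\bar v') = 7 + 2\theta$. If $v,v'$ are path vertices with indices $i,j$, then
$\theta = -\min\{i,j\}$ when they are on the same path and $\theta = \min\{i,j\}$ when they are not.
Further, $\theta = 2$ if $\{v,v'\} = \{y,s_j\}$, $\theta = 1$ if $\{v,v'\} = \{y,u\}$, and $\theta = 0$
in the remaining cases. Hence $D_v = 7n/2 + 2\Theta_v$, where
\begin{align*}
 \Theta_{s_i} &= 2w_y + \sum_{j=1}^3 \min\{i,j\}\,(2w_{p_j} - w_{s_j}), & \Theta_u &= w_y, \\
 \Theta_{p_i} &= \sum_{j=1}^3 \min\{i,j\}\,w_{s_j}, & \Theta_y &= w_u + 2(w_{s_1}+w_{s_2}+w_{s_3}).
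\end{align*}
These values form the last row of the first table. Every column of that table sums to $36t+1$, so $\G$
is distance-balanced by Lemma~\ref{lem:dist}(i). Its only $2$-cut is
$\{a,b\} = V_{s_1} \cup V_{s_6}$, and $d(a,b) = 5$.

The graph $\wtg$ is an inflation of $S - \{s_2,\ldots,s_5\}$. In $\wtg$, the distances to $a$ and $b$
are $2$ and $7$ from $V_{p_1}$, and $3$ and $8$ from $V_y$. So all edges of the link $V_yV_{p_1}$ are
horizontal. \qed

\section{Directions for future research}
\label{sec:research}

Theorem~\ref{thm:main} covers every $\delta \ge 4$, but our results on regular graphs stop at
$\delta = 6$.

\begin{question}
Does Theorem~\ref{thm:reg56} hold for every $\delta \ge 5$?
\end{question}

The graphs obtained from Lemma~\ref{lem:real} are dense. Our results therefore leave room for a
classification when the valency is small.

\begin{problem}
Classify the cubic bipartite distance-balanced graphs that have a $2$-cut.
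\end{problem}

\end{document}
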